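\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\bra}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[Smoothing estimates for the Helmholtz equation]
{A short proof of the smoothing estimates for Helmholtz equations
with variable coefficients on exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Morrey-Campanato estimates of Cacciafesta,
D'Ancona and Luc\`a for the equation
\[
  \nabla^b\cdot(a(x)\nabla^bv)-c(x)v+zv=f,\qquad \nabla^b=\nabla+ib(x),
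\]
with Dirichlet conditions outside a starshaped obstacle in $\mathbb R^n$,
$n\ge3$. With the weight $\sqrt{R^2+|x|^2}$, the positivity of the main term
comes down to factoring a quadratic polynomial. The proof applies directly to
weak solutions and needs fewer assumptions than the original one. We recover
all the explicit constants of the original statement, except that one of them
must be enlarged when the potential is large, as we show by an example.
\end{abstract}
\maketitle

\section{Introduction}

Time harmonic waves outside an obstacle are governed by the Helmholtz equation
\[
  \Delta v+zv=f .
\]
Bounds for $v$ which stay uniform as $z$ tends to the real axis lead to the
limiting absorption principle and, through Kato's theory \cite{Kato}, to
smoothing estimates for dispersive flows.

The multiplier approach to such bounds goes back to Morawetz \cite{Mor}.
Perthame and Vega \cite{PV} reached the Morrey-Campanato norms by taking a
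supremum over a family of rescaled multipliers. Magnetic potentials were added
in \cite{Fan}, and starshaped obstacles in \cite{BFRV}. Cacciafesta, D'Ancona
and Luc\`a \cite{CDL} allowed all the coefficients to vary, and found explicit
conditions on their size under which the estimates hold. Their argument was
adapted to the nonlinear Schr\"odinger equation in \cite{CD}. In \cite{CDL2} it
was shortened in part and extended to more general potentials, for a principal
part sufficiently close to the Laplacian.

The purpose of this paper is to give a simpler proof of the main result of
\cite{CDL}, Theorem 1.1, and of its three dimensional variant, Theorem 1.2.
Numbering and constants refer to the arXiv version of \cite{CDL}; none of its
results is used here. The equation is
\begin{equation}\label{eq:helm}
  \nabla^b\cdot(a(x)\nabla^bv)-c(x)v+zv=f\ \text{ in }\Omega,\qquad
  v|_{\partial\Omega}=0,
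\end{equation}
where $\nabla^b=\nabla+ib(x)$, $z=\lambda+i\epsilon$ and $\epsilon\ne0$. The
coefficients are real, $a$ is $C^2$ and $b,c$ are $C^1$ in
$\Omega\setminus\{0\}$. We write $r=|x|$, $\bra r=(1+r^2)^{1/2}$, measure
matrices in the operator norm, and fix $\delta\in(0,1)$.

\textsc{Assumptions on $a(x)$}. The matrix $a(x)$ is symmetric and
\begin{equation}\label{eq:assa}
  0<\nu I\le a(x)\le NI,\qquad |a'|+r|a''|\le C_a\bra r^{-1-\delta},
\end{equation}
where $|a'|=\sum_{|\alpha|=1}|\partial^\alpha a|$ and
$|a''|=\sum_{|\alpha|=2}|\partial^\alpha a|$.

\textsc{Assumptions on $b(x)$}. The magnetic field
$db=[\partial_jb_k-\partial_kb_j]_{j,k}$ obeys
\begin{equation}\label{eq:assb}
  |db|\le\frac{C_b}{r^{2+\delta}+r^{2-\delta}} .
\end{equation}

\textsc{Assumptions on $c(x)$}. With $C_+\ge0$ arbitrary and
$C_-^2\le\nu/8$,
\begin{equation}\label{eq:assc}
  -\frac{C_-^2}{r^2}\le c\le\frac{C_+^2}{r^2},\qquad
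  a(x)x\cdot\nabla c\le\frac{C_c}{r\bra r^{1+\delta}} .
\end{equation}

\textsc{Assumptions on the domain}. The obstacle
$\mathbb R^n\setminus\Omega$ is compact, possibly empty, with $C^1$ boundary.
If $\vec\nu$ is the normal pointing out of $\Omega$, then
\begin{equation}\label{eq:assO}
  a(x)x\cdot\vec\nu\le0\quad\text{on }\partial\Omega .
\end{equation}

By the solution of \eqref{eq:helm} we mean the weak solution associated with
the Friedrichs extension; see Section \ref{sec:id}. Let $\Omega_{=R}$,
$\Omega_{\le R}$, $\Omega_{>R}$ be the parts of $\Omega$ where $r=R$,
$r\le R$, $r>R$. The estimates involve the norms
\[
  \|v\|_{\dot X}^2=\sup_{R>0}\frac1{R^2}\int_{\Omega_{=R}}|v|^2dS,\qquad
  \|v\|_{\dot Y}^2=\sup_{R>0}\frac1R\int_{\Omega_{\le R}}|v|^2dx
\]
and $\|f\|_{\dot Y^*}=\sup\{\int_\Omega|fu|:\|u\|_{\dot Y}\le1\}$.

\begin{theorem}\label{the:1}
Let $n\ge3$. Assume \eqref{eq:assa}--\eqref{eq:assO} and
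\begin{equation}\label{eq:small}
  \frac{N^2}{\nu^2}\le\frac{n^2+2n+15}{6(n+2)},\qquad
  4nNC_a+2N^2C_b+C_c\le\frac{\nu^2\delta}5 .
\end{equation}
Put $M=26\nu^{-2}\bigl((n+11)N+4\sqrt NC_+\bigr)$. Then for $f\in\dot Y^*$ the
solution of \eqref{eq:helm} obeys
\begin{gather*}
  \|v\|_{\dot X}^2+\|\nabla^bv\|_{\dot Y}^2\le2M^2\|f\|_{\dot Y^*}^2,\\
  |z|\|v\|_{\dot Y}^2\le(9N+2C_+^2)M^2\|f\|_{\dot Y^*}^2,\qquad
  |\epsilon|\|v\|_{\dot Y}^2\le6NM^2\|f\|_{\dot Y^*}^2 .
\end{gather*}
\end{theorem}

In \cite{CDL} one assumes in addition a bound on the third derivatives of $a$
and $c\ge-C_-^2/(r^{2+\delta}+r^{2-\delta})$. The conditions on the constants
imposed there are
\begin{gather}
  \frac{N^2}{\nu^2}\le\frac{n^2+2n+15}{6(n+2)}\quad(n\le46),\qquad
  \frac N\nu<\frac{3n-1}{n+3}\quad(n\ge47),\label{eq:oldratio}\\
  C_a(N+C_a)\le\frac{K\delta}{24n},\quad C_b\le\frac{K\delta}{5N^2},\quad
  C_-\le\frac{K\delta}{18N(N+2)},\quad C_c\le K\delta,\label{eq:oldsmall}
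\end{gather}
with $K=\min\{1,\frac{\nu^2}9,
\frac{(n+3)\nu^2}{18}(\frac{3n-1}{n+3}-\frac N\nu)\}$. They are stronger than
ours:

\begin{corollary}\label{cor}
Conditions \eqref{eq:oldratio}, \eqref{eq:oldsmall} imply \eqref{eq:small} and
$C_-^2\le\nu/8$. If they hold together with
\eqref{eq:assa}--\eqref{eq:assO}, and
$M_0=64n^2K^{-2}(\nu+1)^2(C_++\nu+1)^2$, then
\begin{gather*}
  \|v\|_{\dot X}^2+\|\nabla^bv\|_{\dot Y}^2\le M_0\|f\|_{\dot Y^*}^2,\\
  |\lambda|\|v\|_{\dot Y}^2\le(14\nu+C_+^2)M_0\|f\|_{\dot Y^*}^2,\qquad
  |\epsilon|\|v\|_{\dot Y}^2\le9\nu M_0\|f\|_{\dot Y^*}^2 .
\end{gather*}
\end{corollary}

\begin{remark}[The constant in the estimate for $\lambda$]\label{rem:const}
Corollary \ref{cor} contains Theorem 1.1 of \cite{CDL}, with one necessary
correction. There the constant in the bound for $|\lambda|\|v\|_{\dot Y}^2$ is
printed as $2n^2(\nu+1)^2M_0$. Ours is smaller when $C_+\le n(\nu+1)$. For
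large $C_+$ the printed bound is false: its constant grows like $C_+^2$, while
the example in Section \ref{sec:cor} shows that our rate $C_+^4$ is optimal.
The slip lies only in the final collection of constants, since the
intermediate estimates of \cite{CDL} do contain the missing factor.
\end{remark}

\begin{remark}[The method]
In \cite{CDL} the weight $\psi$ is defined by different formulas on the two
sides of the sphere $r=R$. With $A=\nabla\cdot a\nabla$, the main task is to
analyze $A^2\psi$. It consists of a surface measure, a tail which may have the
wrong sign, and a long remainder involving three derivatives of $a$. Absorbing
the tail is what requires $N/\nu<(3n-1)/(n+3)$. We simplify the argument in
three ways.

First, we take $\psi=\sqrt{R^2+r^2}$. The main term is then positive at every
point, by the factorization \eqref{eq:factor}, and there is no tail to absorb.
In particular $N/\nu$ may be as large as $\sqrt{n/6}$, instead of being less
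than $3$. We integrate by parts only the leading part of $\nabla A\psi$, so
that $A^2\psi$ is never formed. Second, the Morawetz inequality is obtained by
comparing the energy of $v$ with that of its translate along the flow of
$a\nabla\psi$. This needs neither boundary integrals nor second derivatives of
$v$. Third, a single inequality, Lemma \ref{lem:weight}, replaces the dyadic
estimates of the error terms.

Several ingredients are known. The weight $\bra r$ is standard for the flat
Laplacian outside a starshaped obstacle, see \cite{PlV} and
\cite[Section 2]{Dod}. The polynomial \eqref{eq:Q} appears in \cite{CDL} for
$|y|=1$. The energy comparison is the one used by Ros-Oton and Serra \cite{RS},
with dilations, to prove Pohozaev type inequalities. Section \ref{sub:eps}
combines the cutoff argument of \cite{CDL} with the use of the global energy
identities in \cite{CDL2}.
\end{remark}

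For $n=3$, condition \eqref{eq:small} means that $a=\nu I$. As in \cite{CDL},
perturbations of the identity can be treated in the nonhomogeneous norms
\[
  \|v\|_X^2=\sup_{R>0}\frac1{\bra R^2}\int_{\Omega_{=R}}|v|^2dS,\qquad
  \|v\|_Y^2=\sup_{R\ge1}\frac1R\int_{\Omega_{\le R}}|v|^2dx,
\]
with $Y^*$ defined from $Y$ as above. The next statement has weaker hypotheses
and smaller constants than Theorem 1.2 of \cite{CDL}.

\begin{theorem}\label{the:2}
Let $n=3$. Assume \eqref{eq:assa}, \eqref{eq:assc}, \eqref{eq:assO} with
$\nu=0.99$, $N=1.01$, and
\begin{equation}\label{eq:small3}
  |a-I|\le\frac{C_I}{\bra r^{\delta}},\qquad
  |db|\le\frac{C_b}{r^{2+\delta}+r},\qquad
  13C_a+3C_b+C_c+60C_I\le\frac\delta{60}.
\end{equation}
Put $M_1=10^6(1+C_+^2)$. Then for $f\in Y^*$ the solution of \eqref{eq:helm}
obeys
\begin{gather*}
  \|v\|_X^2+\|\nabla^bv\|_Y^2\le M_1\|f\|_{Y^*}^2,\\
  |z|\|v\|_Y^2\le(1+C_+^2)M_1\|f\|_{Y^*}^2,\qquad
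  |\epsilon|\|v\|_Y^2\le M_1\|f\|_{Y^*}^2 .
\end{gather*}
\end{theorem}

\section{Basic identities and inequalities}\label{sec:id}

We denote by $(\cdot,\cdot)$ and $\|\cdot\|$ the product and norm of
$L^2(\Omega)$; the dot product of vectors is bilinear. Let $\mathcal H$ be the
closure of $C_c^\infty(\Omega\setminus\{0\})$ in the norm
$(\|u\|^2+\|\nabla^bu\|^2)^{1/2}$. Since $n\ge3$, deleting the origin makes no
difference if $b$ is square integrable near it. All integrations by parts
below are performed on test functions and extended to $\mathcal H$ by density.

Since $\nabla|u|^2=2\Re(\bar u\nabla^bu)$, the divergence theorem for
$r^{-2}|u|^2x$ gives
\begin{equation}\label{eq:sphere}
  \frac1R\int_{\Omega_{=R}}|u|^2dS=\int_{\Omega_{\le R}}
  \frac{(n-2)|u|^2+2\Re(\bar u\,x\cdot\nabla^bu)}{r^2}.
\end{equation}
The last integrand is at least $\frac12r^{-2}|u|^2-2|\nabla^bu|^2$, so that
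\begin{equation}\label{eq:hardy}
  \int_{\Omega_{\le R}}\frac{|u|^2}{r^2}\le
  \frac2R\int_{\Omega_{=R}}|u|^2dS+4\int_{\Omega_{\le R}}|\nabla^bu|^2 .
\end{equation}
Letting $R\to\infty$ for test functions we get Hardy's inequality
$\|u/r\|\le2\|\nabla^bu\|$. Hence the form
$q(u_1,u_2)=\int(a\nabla^bu_1\cdot\overline{\nabla^bu_2}+cu_1\bar u_2)$ is
bounded on $\mathcal H$ and, as $C_-^2\le\nu/8$,
\begin{equation}\label{eq:pos}
  q(u):=q(u,u)\ge\frac12\int a\nabla^bu\cdot\overline{\nabla^bu}.
\end{equation}
A \emph{weak solution} of \eqref{eq:helm} is a function $v\in\mathcal H$ with
\begin{equation}\label{eq:weak}
  q(v,u)=(zv-f,u)\qquad\text{for all }u\in\mathcal H .
\end{equation}
If $\zeta=z\|u\|^2-q(u)$, the imaginary parts of $\zeta$ and $\bar z\zeta$ give
\begin{equation}\label{eq:coer}
  |\epsilon|\|u\|^2\le|\zeta|,\qquad|\epsilon|q(u)\le|z||\zeta| .
\end{equation}
Thus $|\zeta|$ controls $\|u\|_{\mathcal H}^2$. Moreover
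$\|u\|_Y^2\le\|u\|_{\dot Y}^2\le\|u\|\|u/r\|$, so $f$ is a bounded functional
on $\mathcal H$. By the Lax--Milgram lemma there is exactly one weak solution.

It is convenient to stay away from the origin. For $\rho>0$ let
$\mathcal H_\rho$ be the closure of $C_c^\infty(\Omega_{>\rho})$ in
$\mathcal H$, and let $v_\rho$ solve \eqref{eq:weak} with $\mathcal H_\rho$ in
place of $\mathcal H$. The spaces $\mathcal H_\rho$ increase as
$\rho\downarrow0$ and their union is dense, so the Galerkin approximations
$v_\rho$ converge to $v$ in $\mathcal H$ (C\'ea's lemma). For fixed $R$, the
integrals in our norms are continuous on $\mathcal H$; for those on spheres
this follows from \eqref{eq:sphere}. It is therefore enough to prove the
Theorems for $v_\rho$. \emph{Until the end of Section \ref{sec:proof} we write}
\[
  v=v_\rho,\qquad w=\nabla^bv .
\]
Note that $a''$, $db$ and $c$ are bounded on $\Omega_{>\rho}$, and that
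$f\in L^2(\Omega_{>\rho})$ by duality.

Let $\psi$ be a smooth radial function with $0\le\partial_r\psi\le1$ and with
bounded second and third derivatives. We set
\[
  V=a\nabla\psi,\qquad g=\dv V,\qquad\nabla V=[\partial_jV_k]_{j,k},\qquad
  Bu=V\cdot\nabla^bu+\tfrac12gu .
\]

\begin{proposition}[Morawetz inequality]\label{pro:mor}
Under the assumptions of either Theorem,
\begin{equation}\label{eq:mor}
  \int(I_1+I_2+I_b)\le C_c\int\frac{|v|^2}{r^2\bra r^{1+\delta}}
  +2\Re(zv-f,Bv),
\end{equation}
where
\begin{gather*}
  I_1=2\Re[(\nabla V)w\cdot a\bar w]-(V\cdot\nabla a)w\cdot\bar w,\\
  I_2=\Re[v\,\nabla g\cdot a\bar w],\qquad
  I_b=2\Re[iv\,(db\,V)\cdot a\bar w].
\end{gather*}
\end{proposition}

\begin{proof}
Extend $V$ to a Lipschitz field on $\mathbb R^n$, with flow $\Phi_t$. We use
the classical invariance criterion \cite{Bre}: if $S$ is closed, $W$ is a
Lipschitz field and $\operatorname{dist}(x+tW(x),S)=o(t)$ as $t\downarrow0$ for
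each $x\in S$, then the forward flow of $W$ preserves $S$. By \eqref{eq:assO}
it applies to $W=-V$ and $S=\mathbb R^n\setminus\Omega$, so
$\Phi_t(\Omega)\subseteq\Omega$ for $t\ge0$. In $\Omega$ we have
$V\cdot x\ge0$. Hence $|\Phi_t(x)|$ is nondecreasing, and $\Phi_t$ maps
$\Omega_{>\rho}$ into itself.

Solving $\partial_tu+Bu=0$ along characteristics, we define $U_tu$ for $t\ge0$
by
\[
  (U_tu)\circ\Phi_t=e^{-\theta_t}u,\qquad
  \theta_t=\int_0^t(\tfrac12g+ib\cdot V)\circ\Phi_s\,ds,
\]
and $U_tu=0$ outside $\Phi_t(\Omega_{>\rho})$. The Jacobian determinant of
$\Phi_t$ is $|e^{\theta_t}|^2$, so $U_t$ is a strongly continuous semigroup of
isometries of $L^2(\Omega_{>\rho})$. It preserves $C^1_c(\Omega_{>\rho})$. The
formula $u-U_tu=\int_0^tU_sBu\,ds$ extends from test functions to
$\mathcal H_\rho$, and shows that $(v-U_tv)/t\to Bv$ in $L^2$.

Let $T_t=[\partial_j(\Phi_t)_k]_{j,k}$, so that $T_0=I$ and
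$\partial_tT_t=T_t\,(\nabla V)\circ\Phi_t$. For a test function $u$ the chain
rule gives
\[
  (\nabla^bU_tu)\circ\Phi_t=e^{-\theta_t}\xi_t,\qquad
  \xi_t=T_t^{-1}(\nabla^bu-\gamma_tu),
\]
where $\gamma_t=\nabla\theta_t+ib-iT_t(b\circ\Phi_t)$. Here $\gamma_0=0$ and,
since $\nabla(b\cdot V)-(\nabla V)b-(V\cdot\nabla)b=db\,V$,
\[
  \partial_t\gamma_t=T_t\,(\tfrac12\nabla g+i\,db\,V)\circ\Phi_t .
\]
Thus $T_t^{-1}$, $\gamma_t$ and their $t$-derivatives are bounded on
$[0,1]\times\Omega_{>\rho}$. By a change of variables $U_t$ is bounded on
$\mathcal H_\rho$, and
\[
  q(U_tu)=\int(a\circ\Phi_t)\xi_t\cdot\bar\xi_t+\int(c\circ\Phi_t)|u|^2
\]
for test functions, hence also for $u=v$. In that case
\[
  \xi_0=w,\qquad
  \partial_t\xi_t|_{t=0}=-(\nabla V)w-(\tfrac12\nabla g+i\,db\,V)v,
\]
so by dominated convergence the first integral has derivative
$-\int(I_1+I_2+I_b)$ at $t=0$. In the second one,
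$c\circ\Phi_t\le c+tC_cr^{-2}\bra r^{-1-\delta}$ by \eqref{eq:assc}, because
$r$ does not decrease along the flow. Finally, $q(v-U_tv)\ge0$ and
\eqref{eq:weak} give
\[
  q(v)-q(U_tv)\le2\Re\,q(v,v-U_tv)=2\Re(zv-f,v-U_tv).
\]
Divide by $t$ and let $t\downarrow0$.
\end{proof}

\section{Properties of the Morrey-Campanato norms}

\begin{lemma}\label{lem:weight}
If $h\ge0$ is nonincreasing on $(0,\infty)$, then
\[
  \int h(r)|u_1||u_2|\,dx\le
  \|u_1\|_{\dot Y}\|u_2\|_{\dot Y}\int_0^\infty h(r)\,dr .
\]
The same holds with $Y$ in place of $\dot Y$ if $h$ is constant on $(0,1)$.
\end{lemma}

\begin{proof}
For $h=\mathbf 1_{(0,R)}$ this is the Cauchy--Schwarz inequality. In general,
write $h=\int_0^\infty\mathbf 1_{\{h>s\}}ds$.
\end{proof}

The weights we need are the following:
\begin{equation}\label{eq:ints}
\begin{gathered}
  \int_0^\infty\frac{dr}{\bra r^{1+\delta}}
  =\int_0^{\pi/2}(\sin t)^{\delta-1}dt
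  \le\int_0^{\pi/2}\Bigl(\frac{2t}\pi\Bigr)^{\delta-1}dt=\frac\pi{2\delta},\\
  \int_0^\infty\frac{dr}{r^{1+\delta}+r^{1-\delta}}=\frac\pi{2\delta},\qquad
  \int_0^\infty\min\{1,r^{-1-\delta}\}\,dr\le\frac2\delta .
\end{gathered}
\end{equation}

The quantities to be estimated are
\[
  e(R)=\frac1{R^2}\int_{\Omega_{=R}}|v|^2dS+\frac1R\int_{\Omega_{\le R}}|w|^2,
  \qquad\dot E^2=\sup_{R>0}e(R),\qquad E^2=\sup_{R\ge1}e(R).
\]
They are finite, since $e(R)=0$ for $R<\rho$ and $R\,e(R)$ is bounded by
\eqref{eq:sphere}.

\begin{lemma}\label{lem:norms}
Each of $\|v\|_{\dot X}$, $\|w\|_{\dot Y}$, $\|v/r\|_{\dot Y}$ is at most
$\dot E$. Moreover $\|w\|_Y\le E$, $\|v/r\|_Y\le2E$ and, if $n=3$,
$\|v\|_X^2\le8E^2$.
\end{lemma}

\begin{proof}
Polar coordinates give $\|v/r\|_{\dot Y}\le\|v\|_{\dot X}$, and
\eqref{eq:hardy} gives $\|v/r\|_Y\le2E$. For $n=3$ and $R<1$, the right hand
side of \eqref{eq:sphere} is at most
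$\|v/r\|_Y^2+2\|v/r\|_Y\|w\|_Y\le8E^2$. The rest follows from the definitions.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $R>0$ and $\psi=\sqrt{R^2+r^2}$. Then
\[
  2^{-3/2}e(R)\le P(R):=\int\Bigl(\frac{2R^2}{\psi^3}|w|^2
  +\frac{n(n+2)}2\frac{R^4}{\psi^7}|v|^2\Bigr).
\]
\end{lemma}

\begin{proof}
By scaling we may take $R=1$. For $r\le1$, using
$2r\psi^{-5}|v||w|\le2r^2\psi^{-7}|v|^2+\frac12\psi^{-3}|w|^2$, we have
\[
  \dv\frac{2|v|^2x}{\psi^5}
  =\frac{2n+2(n-5)r^2}{\psi^7}|v|^2+\frac{4\Re(\bar v\,x\cdot w)}{\psi^5}
  \le(4n-6)\frac{|v|^2}{\psi^7}+\frac{|w|^2}{\psi^3}.
\]
Add $2^{-3/2}|w|^2\le\psi^{-3}|w|^2$, integrate over $r\le1$, and note that
$4n-6\le n(n+2)/2$.
\end{proof}

\section{Proof of the Theorems}\label{sec:proof}

We show that the left hand side of \eqref{eq:mor} dominates $\nu^2P(R)$ up to
small errors, and we bound the right hand side in terms of $f$. One
computation serves for both Theorems.

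\subsection{Notations}

We use the following conventions; in the case of Theorem \ref{the:1} we also
put $C_I=0$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|ccccc}
  &\text{range of }R&\mathcal Y&F&G&\kappa\\\hline
  \text{Theorem \ref{the:1}}&R>0&\dot Y&\|f\|_{\dot Y^*}
    &\max\{\dot E,F/N\}&\pi/(2\delta)\\
  \text{Theorem \ref{the:2}}&R\ge1&Y&\|f\|_{Y^*}
    &\max\{2E,F/N\}&2/\delta
\end{array}
\]
By Lemma \ref{lem:norms}, in both cases
\begin{equation}\label{eq:G}
  \|w\|_{\mathcal Y}\le G,\qquad\|v/r\|_{\mathcal Y}\le G,\qquad F\le NG .
\end{equation}
If each of $u_1,u_2$ is $w$ or $v/r$, then Lemma \ref{lem:weight} and
\eqref{eq:ints} give
\begin{equation}\label{eq:err}
  \int\frac{|u_1||u_2|}{\bra r^{1+\delta}}\le\kappa G^2,\qquad
  \int r|db||u_1||u_2|\le\kappa C_bG^2 .
\end{equation}

\subsection{Estimate of the \texorpdfstring{$\epsilon$}{epsilon} term}
\label{sub:eps}

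Take $u=\phi v$ in \eqref{eq:weak}, with $\phi=\min\{1,(2-r/R)_+\}$:
\[
  z\int\phi|v|^2=\int\phi\,(aw\cdot\bar w+c|v|^2)
  +\int\bar v\,aw\cdot\nabla\phi+\int\phi f\bar v .
\]
On the support of $\phi$ we have $r\le2R$, hence $|\nabla\phi|\le2/r$ and
$\phi\le2R/r$. By \eqref{eq:G} the three terms on the right are bounded in
modulus by $2R(N+C_+^2+C_-^2)G^2$, $4RNG^2$ and $2RNG^2$ respectively. The
first term is real, and $C_-^2\le N/8$. Taking the modulus and the imaginary
part, and then the supremum in $R$, we find
\begin{equation}\label{eq:z}
  |z|\|v\|_{\mathcal Y}^2\le(9N+2C_+^2)G^2,\qquad
  |\epsilon|\|v\|_{\mathcal Y}^2\le6NG^2 .
\end{equation}

Next, $2\Re(v,Bv)=\int\dv(V|v|^2)=0$, so
$\Re(zv,Bv)=-\epsilon\Im\int v\,V\cdot\bar w$. We have
$|V\cdot\bar w|^2\le N\,aw\cdot\bar w$. For $u=v$ we have $\zeta=(f,v)$ in
\eqref{eq:coer}, and the product of the two inequalities is
$\epsilon^2\|v\|^2q(v)\le|z||(f,v)|^2$. With \eqref{eq:pos} and \eqref{eq:z}
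this gives
\begin{equation}\label{eq:eps}
\begin{split}
  2\Re(zv,Bv)&\le2\sqrt{2N}\,|\epsilon|\|v\|q(v)^{1/2}
  \le2\sqrt{2N}\,|z|^{1/2}\|v\|_{\mathcal Y}F\\
  &\le(6\sqrt2N+4\sqrt NC_+)FG .
\end{split}
\end{equation}

\subsection{Choice of the weight \texorpdfstring{$\psi$}{psi}}

We choose $\psi=\sqrt{R^2+r^2}$. Its gradient and Hessian are
\[
  y=\frac x\psi,\qquad H=\frac{I-y\otimes y}\psi .
\]
Writing $s=|y|^2=1-R^2\psi^{-2}$, we see that
$R^2\psi^{-3}I\le H\le\psi^{-1}I$. For a \emph{constant} symmetric matrix $m$
put
\[
  p_m=\nabla\tr(mH)
  =-\frac{(\tr m)x+2mx}{\psi^3}+\frac{3(mx\cdot x)x}{\psi^5}
  =-\frac{\tr(mH)y+2Hmy}\psi .
\]
The last expression shows that
\begin{equation}\label{eq:p}
  |p_m|\le(n+2)|m|r^{-2},
\end{equation}
and the middle one gives $-\dv(mp_m)=\psi^{-3}Q_m$, where
\begin{equation}\label{eq:Q}
  Q_m=(\tr m)^2+2\tr(m^2)-6(\tr m)(my\cdot y)-12|my|^2+15(my\cdot y)^2 .
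\end{equation}
Suppose $0<\nu_0I\le m\le N_0I$ and let $D=6(n+2)N_0^2-(n^2+2n+15)\nu_0^2$.
Estimating term by term we obtain the key inequality
\begin{equation}\label{eq:factor}
\begin{split}
  Q_m&\ge n(n+2)\nu_0^2-6(n+2)N_0^2s+15\nu_0^2s^2\\
  &=\nu_0^2(1-s)\bigl(n(n+2)-15s\bigr)-Ds
  \ \ge\ n(n+2)\nu_0^2(1-s)^2-Ds,
\end{split}
\end{equation}
since $n(n+2)\ge15$. We apply it at each point with $m=a(x)$. In Theorem
\ref{the:1} we take $\nu_0=\nu$, $N_0=N$, and $D\le0$ by \eqref{eq:small}. In
Theorem \ref{the:2} we take $\nu_0=1-C_I\bra r^{-\delta}\ge\nu$ and
$N_0=1+C_I\bra r^{-\delta}$; then $D=120C_I\bra r^{-\delta}$, while
$\psi^3\ge r^2\bra r$ because $R\ge1$. In both cases
\begin{equation}\label{eq:Qa}
  \frac{Q_{a(x)}}{2\psi^3}\ge\frac{n(n+2)}2\frac{\nu^2R^4}{\psi^7}
  -\frac{60C_I}{r^2\bra r^{1+\delta}} .
\end{equation}

\subsection{Estimate of the principal terms}

Since $V=ay$, the $j$-th component of $(\nabla V)w$ is
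$(Haw)_j+(\partial_ja)y\cdot w$. Therefore
\begin{equation}\label{eq:I1}
  I_1\ge2Haw\cdot a\bar w-3N|a'||w|^2
  \ge\frac{2\nu^2R^2}{\psi^3}|w|^2-3N|a'||w|^2 .
\end{equation}

To handle $I_2$, write $g=\tr(aH)+d\cdot y$, where
$d_k=\sum_j\partial_ja_{jk}$. Then $\nabla g=p+\eta$, with $p(x)=p_{a(x)}(x)$
and
\[
  \eta_j=\tr((\partial_ja)H)+(Hd)_j+\partial_jd\cdot y .
\]
Since $|d|\le|a'|$ and $\sum_j|\partial_jd|\le2|a''|$,
\begin{equation}\label{eq:eta}
  |\eta|\le\frac{(n+1)|a'|}r+2|a''|\le\frac{(n+1)C_a}{r\bra r^{1+\delta}} .
\end{equation}
We integrate by parts only in the term containing $p$:
\[
  \int I_2=\frac12\int ap\cdot\nabla|v|^2+\Re\int v\,\eta\cdot a\bar w
  \ge-\frac12\int\dv(ap)|v|^2-N\int|\eta||v||w| .
\]
As $p_m$ is linear in $m$, the product rule gives
\[
  \dv(ap)=-\psi^{-3}Q_{a(x)}
  +\sum_j\bigl[(\partial_ja)p+a\,p_{\partial_ja(x)}\bigr]_j ,
\]
and by \eqref{eq:p} the sum is at most $2(n+2)N|a'|r^{-2}$. We now collect
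\eqref{eq:Qa}, \eqref{eq:I1}, \eqref{eq:eta} and estimate each error by
\eqref{eq:err}. Since $3+(n+1)+(n+2)\le4n$, the result is
\begin{equation}\label{eq:main}
  \int(I_1+I_2)\ge\nu^2P(R)-\kappa(4nNC_a+60C_I)G^2 .
\end{equation}

\subsection{Estimate of the terms containing
\texorpdfstring{$b$, $c$ and $f$}{b, c and f}}

We have $|I_b|\le2N^2|db||v||w|$, so by \eqref{eq:err}
\begin{equation}\label{eq:bc}
  \int|I_b|+C_c\int\frac{|v|^2}{r^2\bra r^{1+\delta}}
  \le\kappa(2N^2C_b+C_c)G^2 .
\end{equation}
Moreover $|V|\le N$ and $|g|\le(nN+C_a)/r$, where $C_a\le N/2$. By
\eqref{eq:G},
\begin{equation}\label{eq:f}
  2|(f,Bv)|\le(n+\tfrac52)NFG .
\end{equation}

\subsection{Conclusion of the proof}

Insert \eqref{eq:eps}, \eqref{eq:main}, \eqref{eq:bc} and \eqref{eq:f} in
\eqref{eq:mor}, and use Lemma \ref{lem:trace}. As $6\sqrt2+\frac52<11$, for
every $R$ in our range we get
\begin{equation}\label{eq:final}
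  2^{-3/2}\nu^2e(R)\le\kappa(4nNC_a+2N^2C_b+C_c+60C_I)G^2+\Lambda FG,
\end{equation}
where $\Lambda=(n+11)N+4\sqrt NC_+$.

\subsubsection{Proof of Theorem \ref{the:1}}

We claim that $G\le MF$, where $M=26\nu^{-2}\Lambda$. This is clear if
$G=F/N$. Otherwise $G=\dot E$, and \eqref{eq:final} with \eqref{eq:small}
gives
\[
  \Bigl(2^{-3/2}-\frac\pi{10}\Bigr)\nu^2G^2\le\Lambda FG .
\]
The claim follows, because $G$ is finite and $2^{-3/2}-\pi/10>0.039>1/26$.
Lemma \ref{lem:norms} and \eqref{eq:z} now give the three estimates. \qed

\subsubsection{Proof of Theorem \ref{the:2}}

We claim that $G\le20\Lambda F$. Again we may assume $G=2E$. By
\eqref{eq:small3} the coefficient of $G^2$ in \eqref{eq:final} is at most
$1/30$, and the claim follows from
$\frac14\,2^{-3/2}\nu^2-\frac1{30}>\frac1{20}$. Since
$\Lambda^2\le(196N^2+16N)(1+C_+^2)\le225(1+C_+^2)$, we have
\[
  G^2\le9\cdot10^4(1+C_+^2)F^2 .
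\]
Lemma \ref{lem:norms} gives $\|v\|_X^2+\|w\|_Y^2\le\frac94G^2$, and
\eqref{eq:z} gives the other two estimates. \qed

\section{Proof of the Corollary and an example}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor}]
For $n\ge47$,
\[
  (n+3)^2(n^2+2n+15)-6(n+2)(3n-1)^2=n^4-46n^3-36n^2+174n+123>0,
\]
so \eqref{eq:oldratio} implies the first condition in \eqref{eq:small}. Since
$K\le\nu^2/9$, conditions \eqref{eq:oldsmall} give
\[
  4nNC_a+2N^2C_b+C_c\le\Bigl(\frac16+\frac25+1\Bigr)K\delta
  <\frac{\nu^2\delta}5,\qquad
  C_-^2\le\frac{\nu^2}{(\nu+2)^2}\le\frac\nu8 .
\]
Thus Theorem \ref{the:1} applies. From $N^2/\nu^2\le(n+3)/6$ and
\eqref{eq:oldratio} we see that $N/\nu\le\min\{3,n/3\}$. Using
$4\nu\le(\nu+1)^2$ we deduce
\[
  (n+11)N\le3n\nu+\tfrac{11}3n\nu\le\tfrac53n(\nu+1)^2,\qquad
  4\sqrt N\le2\sqrt3(\nu+1)\le\tfrac53n(\nu+1).
\]
Hence $M\le5nK^{-1}(\nu+1)(C_++\nu+1)$, and $2M^2\le M_0$. The estimates follow
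from those of Theorem \ref{the:1} and $N\le3\nu$.
\end{proof}

We finish with the example announced in Remark \ref{rem:const}. Let
$\Omega=\mathbb R^3$, $a=I$, $b=0$, and let $k$ be large. Choose a smooth,
radial, nonincreasing potential $c$, supported in the unit ball
$\Omega_{\le1}$, with
\[
  0\le c\le k^2,\qquad\|c-(k^2-\pi^2)\|_{L^2(\Omega_{\le1})}\le1/k .
\]
All the hypotheses of Theorem 1.1 of \cite{CDL} hold with $\nu=N=1$, $C_+=k$
and $C_a=C_b=C_c=C_-=0$. Put $\mu=k+ik^{-2}$, $z=\mu^2$,
$\beta=\pi/(1-i\mu)$ and
\[
  v=\frac{\sin\pi r}r+\beta\quad(r\le1),\qquad
  v=\frac{\beta e^{i\mu(r-1)}}r\quad(r\ge1).
\]
Since $\beta-\pi=i\mu\beta$, the function $v$ is $C^1$ across $r=1$. It decays
exponentially, so $v\in H^2(\mathbb R^3)$. The source $f=\Delta v-cv+zv$
vanishes for $r>1$, and for $r<1$ it equals $\pi^2\beta+(z-\pi^2-c)v$. Now
$\beta$ and $z-k^2$ are $O(1/k)$, and $v$ is bounded uniformly in $k$.
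Therefore
\[
  \|f\|_{\dot Y^*}\le\|f\|=O(1/k),\qquad
  \min\{\|v\|_{\dot X},\|v\|_{\dot Y}\}\ge\|v\|_{L^2(\Omega_{\le1})}
  \to\sqrt{2\pi}.
\]
As $\lambda\sim k^2$ and $\epsilon=2/k>0$, there is an absolute constant
$c_0>0$ such that, for large $k$,
\[
  \|v\|_{\dot X}^2\ge c_0C_+^2\|f\|_{\dot Y^*}^2,\qquad
  \lambda\|v\|_{\dot Y}^2\ge c_0C_+^4\|f\|_{\dot Y^*}^2 .
\]
Thus the powers of $C_+$ in the first two estimates of Theorem \ref{the:1} and
of Corollary \ref{cor} cannot be lowered.

\end{document}
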